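\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{corollary}{Corollary}

\newcommand{\ZN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ZQ}{\mathbb Q}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZT}{\mathbb T}
\newcommand{\ZP}{\mathbb P}
\newcommand{\ZI}{\mathbf 1}

\begin{document}
\title{On Khinchin's problem for factorials and hypergeometric sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the almost everywhere convergence of the averages
\begin{equation*}
\frac1N\sum_{n=1}^Nf(a_nx),\quad x\in\ZR/\ZZ,
\end{equation*}
of a bounded measurable function. For $a_n=n!$ we show that these
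averages, and also the logarithmic ones, are strong sweeping out, and
we find the exact decay of Fourier tails that restores convergence of
the former. More generally, among the sequences for which
$a_n/a_{n-1}$ is a rational function of $n$, convergence holds only
for geometric progressions.
\end{abstract}
\maketitle

\section{Introduction}

Let $a_1,a_2,\ldots$ be distinct positive integers. With a function
$f$ on the circle $\ZT=\ZR/\ZZ$ we associate the averages
\begin{equation*}
A_Nf(x)=\frac1N\sum_{n=1}^Nf(a_nx).
\end{equation*}
For continuous $f$, Weyl's theorem on uniform distribution gives
\begin{equation}\label{conv}
\lim_{N\to\infty}A_Nf(x)=\int_0^1f(t)\,dt\quad\text{a.e.}
\end{equation}
By density, the averages of any integrable function converge in norm.
A.~Khinchin \cite{Khi} conjectured that for $a_n=n$ the relation
\eqref{conv} extends to the indicators of all measurable sets.
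Khinchin's problem for a given sequence $\{a_n\}$ is to decide whether
\eqref{conv} holds for all bounded measurable $f$; see \cite{ChNa} for
a survey. The first positive answer was obtained by D.~Raikov
\cite{Rai}, and F.~Riesz \cite{Rie} derived it from the ergodic
theorem.

\begin{OldTheorem}[Raikov, Riesz]\label{TRR}
If $a_n=q^n$ with an integer $q\ge2$, then \eqref{conv} holds for
every $f\in L^1(\ZT)$.
\end{OldTheorem}

The conjecture itself was refuted by J.~M.~Marstrand \cite{Mar}.

\begin{OldTheorem}[Marstrand]
If $\{a_n\}$ is the sequence of all positive integers, or of all
primes, then \eqref{conv} fails for the indicator of some open set.
\end{OldTheorem}

Marstrand also found new sequences with a positive answer. By his work
and that of R.~Nair \cite{Nair}, the relation \eqref{conv} holds in
$L^1$ for the increasing enumeration of a finitely generated
multiplicative semigroup of integers. Other proofs of the failure of
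Khinchin's conjecture are due to J.~Bourgain \cite{Bou}, through his
entropy criterion, and to A.~Quas and M.~Wierdl \cite{QuWi}, who used
the fact that $\log n$ is within a bounded distance of $\log N$ for
most $n\le N$. Recently Z.~Guo and S.~Zhang \cite{GuZh} applied the
entropy criterion to show that the answer is negative for perturbed
powers such as $q^n+c$, $c\ne0$.

A basic sequence lying between the known positive and negative cases
is $a_n=n!$, and as far as we know Khinchin's problem for it has
remained open. Each term divides the next one, as in
Theorem~\ref{TRR}, but infinitely many primes occur. The terms are far
from multiplicatively independent, since the first $N$ of them
generate a group of rank $o(N)$, and their logarithms are not
concentrated. We solve the problem for this sequence. Recall that
operators $T_N$ are \emph{strong sweeping out} (see \cite{Akc}) if
there are sets $E$ of arbitrarily small measure for which
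\begin{equation*}
\limsup_{N\to\infty}T_N\ZI_E(x)=1,\qquad
\liminf_{N\to\infty}T_N\ZI_E(x)=0\quad\text{a.e.}
\end{equation*}

\begin{theorem}\label{T1}
Both sequences of operators
\begin{equation*}
\frac1N\sum_{n=1}^Nf(n!\,x)\qquad\text{and}\qquad
\bigg(\sum_{n=1}^N\frac1n\bigg)^{-1}\sum_{n=1}^N\frac{f(n!\,x)}n
\end{equation*}
are strong sweeping out.
\end{theorem}

A sequence is \emph{hypergeometric} if $a_n/a_{n-1}=r(n)$ for all
large $n$, where $r\in\ZQ(x)$. This class contains the sequence $n$ of
Khinchin, the sequences $q^n$ of Raikov, and also
\begin{equation*}
n!,\qquad (2n-1)!!,\qquad \binom{2n}{n},\qquad
\frac1{n+1}\binom{2n}{n},\qquad \prod_{k=1}^n(k^2+1).
\end{equation*}
The next theorem solves Khinchin's problem in the whole class.

\begin{theorem}\label{T2}
Let $\{a_n\}$ be a hypergeometric sequence of distinct positive
integers. If $r$ is constant, then \eqref{conv} holds for every
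$f\in L^1(\ZT)$. Otherwise the operators $A_N$ are strong sweeping
out.
\end{theorem}

After Theorem~\ref{T1} one may ask how smooth $f$ has to be for
convergence along the factorials. Let $S_kf$ be the $k$th symmetric
partial sum of the Fourier series of $f$. The following sufficient
condition was proved by P.~Erd\H os \cite{Erd} for $c>1$ and by
N.~Matsuyama \cite{Mat} in the form stated here.

\begin{OldTheorem}[Erd\H os, Matsuyama]\label{TEM}
Suppose that $\inf a_{n+1}/a_n>1$. If $f\in L^2(\ZT)$ and
$\|f-S_kf\|_2=O((\log\log k)^{-c})$ with $c>1/2$, then \eqref{conv}
holds.
\end{OldTheorem}

B.~S.~Ho \cite{Ho} showed that $c=1/2$ is not sufficient for a
specially constructed sequence of powers of $2$. For the factorials we
obtain a necessary and sufficient condition, with indicators as the
counterexamples.

\begin{theorem}\label{T3}
Let $a_n=n!$ and let $\varepsilon(k)$ be positive and nonincreasing.
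If
\begin{equation}\label{series}
\sum_{k=2}^\infty\frac{\varepsilon(k)^2}{k\log k}<\infty,
\end{equation}
then \eqref{conv} holds for every $f\in L^2(\ZT)$ with
$\|f-S_kf\|_2=O(\varepsilon(k))$. If the series diverges and
$\varepsilon(k)\ge k^{-1/4}$ for large $k$, then there are open sets
$E$ of arbitrarily small measure such that
\begin{equation*}
\|\ZI_E-S_k\ZI_E\|_2=O(\varepsilon(k)),\qquad
\limsup_{N\to\infty}A_N\ZI_E(x)=1\quad\text{a.e.}
\end{equation*}
\end{theorem}

Thus $\log\log k$ is the exact Weyl factor for the factorials.

\begin{corollary}
Let $a_n=n!$. If $\sum_{|k|\ge3}|\hat f(k)|^2\log\log|k|<\infty$, then
\eqref{conv} holds. For every positive nondecreasing sequence
$w(k)=o(\log\log k)$ there is an indicator $f$ with
$\sum_k|\hat f(k)|^2w(|k|)<\infty$ for which \eqref{conv} fails.
\end{corollary}

The divergence results have a common scheme. In Section~\ref{S3} we
reduce them to finding a completely additive function $\varphi$ such
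that, on each of many scales, $\varphi(a_n)$ mostly stays near a few
values, different for different scales. The difficulty is that a prime
used on one scale keeps reappearing on all later ones. In
Section~\ref{S4} we cancel these reappearances for the factorials by
M\"obius inversion, using new primes placed near the multiples of the
old ones. In Section~\ref{S5} we extend the cancellation to ratios $r$
with rational zeros and poles, and we treat irreducible factors of
higher degree by means of large prime divisors of their values. The
theorems are deduced in Section~\ref{S6}.

\section{Notations}

We write $|E|$ for Lebesgue measure, $\#S$ for the cardinality of a
finite set, and $\lfloor y\rfloor$, $\lceil y\rceil$, $\{y\}$ for the
floor, the ceiling and the fractional part of a real number $y$. The
letter $p$ denotes a prime and $v_p$ the $p$-adic valuation. A real
function $\varphi$ on the positive rationals is called \emph{additive}
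if $\varphi(uv)=\varphi(u)+\varphi(v)$ for all $u,v$. It has the form
\begin{equation*}
\varphi(u)=\sum_p\varphi(p)v_p(u),
\end{equation*}
where the numbers $\varphi(p)$ are arbitrary. When we define an
additive function, the values $\varphi(p)$ that are not mentioned are
zero.

To handle both means of Theorem~\ref{T1} at once, we let $\mu_N$ be a
probability measure on $\{1,\ldots,N\}$ and put
\begin{equation}\label{TN}
T_Nf(x)=\sum_{n=1}^N\mu_N(n)f(a_nx).
\end{equation}
For the \emph{arithmetic means} $\mu_N$ is uniform, and for the
\emph{logarithmic means} $\mu_N(n)$ is proportional to $1/n$.

\begin{definition}
Let $0<\delta<1$ and $M\in\ZN$. A $(\delta,M)$-system of length $K$
for the operators \eqref{TN} consists of an additive function
$\varphi$, positive integers $N_1<\dots<N_K$, and pairwise disjoint
sets $W_1,\ldots,W_K\subset\ZZ$ such that $\#W_j\le M$ and
\begin{equation*}
\mu_{N_j}\big\{n:\ \lfloor\varphi(a_n)\rfloor\in W_j\text{ and }
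\lceil\varphi(a_n)\rceil\in W_j\big\}\ge1-\delta,\qquad j=1,\ldots,K.
\end{equation*}
\end{definition}

Our constructions produce sets with large upper limit. The lower limit
is then supplied by the following result of G.~A.~Karagulyan
\cite[Theorem 5]{Kar}.

\begin{OldTheorem}[Karagulyan]\label{TKar}
Let $T_N$ be positive linear operators from $L^1(\ZT)$ to the
measurable functions, with $T_N1=1$, such that for each fixed $N$ we
have $T_N\ZI_E\to0$ in measure as $|E|\to0$. Suppose that for every
$\theta<1$ there are sets $E$ of arbitrarily small measure with
$\limsup_NT_N\ZI_E\ge\theta$ a.e. Then the operators $T_N$ are strong
sweeping out.
\end{OldTheorem}

The operators \eqref{TN} are positive, fix the constants and preserve
the integral. Hence only the last hypothesis has to be checked for
them.

\section{From additive functions to sets on the circle}\label{S3}

Multiplications by different primes commute, so examples built from
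prime exponents can be carried over to $\ZT$ by Rokhlin towers; compare
\cite[Section 5]{QuWi}. For Theorem~\ref{T3} we must control the
number of intervals in the resulting set. We therefore build the tower
directly, by the familiar device of marking the point of a long orbit
segment at which a random label is smallest.

\begin{lemma}\label{L1}
Suppose that a $(\delta,M)$-system of length $K$ is given. Let $B\ge2$
be a common multiple of $a_1,\ldots,a_{N_K}$ and let
$\rho,\eta\in(0,1)$. Then there are a random open set $E\subset\ZT$
and a nonrandom set $Z\subset\ZT$ with $|Z|\le\eta$ such that
\begin{enumerate}
\item $E$ is a union of at most $J$ intervals, where $J$ is nonrandom
and $\log_2J\le15(\log_2B)^2/\eta$;
\item $\ZP(|E|>2\rho)\le\eta/\rho^2$;
\item for every $x\notin Z$,
\begin{equation*}
\ZP\Big(\max_{j\le K}T_{N_j}\ZI_E(x)\ge1-\delta\Big)
\ge(1-\eta)\big(1-(1-\rho^M)^K\big).
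\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=\log_2B$ and $H=\lceil2b/\eta\rceil$. Let $D$ and $U$ be the
sets of positive divisors of $B^H$ and of $Y=B^{H+1}$, and let $V$
consist of the multiples of $B$ in $D$. Then
\begin{equation}\label{VDU}
V\subset aD\subset U\quad\text{whenever }a\mid B.
\end{equation}
Since $B$ has at most $b$ prime factors,
\begin{equation}\label{Folner}
\frac{\#V}{\#U}=\prod_{p\mid B}\frac{(H-1)v_p(B)+1}{(H+1)v_p(B)+1}
\ge1-\frac{2b}H\ge1-\eta.
\end{equation}

Put $L=\lceil2Y^2/\eta\rceil$ and $I(y)=\lfloor L\{y\}\rfloor$. Let
$Z$ consist of the rational points and of all $x$ such that
$I(ux)=I(u'x)$ for some distinct $u,u'\in U$. For a given pair this
equality forces $(u-u')x$ to be within $1/L$ of an integer, which
happens on a set of measure $2/L$. As $\#U\le Y$, we get
$|Z|\le Y^2/L\le\eta$.

Take independent random variables $h(i)$ and $\xi(i,k)$, where
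$0\le i<L$ and $k\in\ZZ$. Each $h(i)$ is uniform on $[0,1]$, and each
$\xi(i,k)$ equals $1$ with probability $\rho$ and $0$ otherwise. For
$x\in\ZT$ let $m(x)$ be the least $m\in D$ at which $h(I(mx))$ attains
its minimum over $D$. Define
\begin{equation*}
\lambda(x)=\big(I(m(x)x),\ \lfloor-\varphi(m(x))\rfloor\big),\qquad
E'=\{x:\ \xi(\lambda(x))=1\}.
\end{equation*}
Let $J=LB^H$. All the functions $I(mx)$, $m\in D$, are constant on the
intervals $[i/J,(i+1)/J)$, so $E'$ is a union of such intervals. Let
$E$ be the union of the corresponding open intervals. It differs from
$E'$ only at rational points. Since $J\le3Y^3/\eta$ and
$H+1\le4b/\eta$, assertion (1) follows.

Every $x$ belongs to $E'$ with probability $\rho$, so $|E|$ has
expectation $\rho$. If $I(mx)\ne I(m'y)$ for all $m,m'\in D$, then
$\lambda(x)\ne\lambda(y)$ for every $h$, and $x,y$ both belong to $E'$
with probability $\rho^2$. The remaining pairs $(x,y)$ have measure at
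most $Y^2/L\le\eta$. Thus the variance of $|E|$ is at most $\eta$, and
Chebyshev's inequality gives (2).

Let $x\notin Z$. The variables $h(I(ux))$, $u\in U$, are independent
and uniform. By \eqref{Folner}, with probability at least $1-\eta$
their minimum is attained at a single element $u$, and $u\in V$. Fix
such an $h$. By \eqref{VDU} we have $m(ax)=u/a$ for every $a\mid B$,
and therefore
\begin{equation*}
\lambda(ax)=\big(I(ux),\ \lfloor\varphi(a)-\varphi(u)\rfloor\big).
\end{equation*}
With $k=\lfloor-\varphi(u)\rfloor$, the second coordinate is either
$k+\lfloor\varphi(a)\rfloor$ or $k+\lceil\varphi(a)\rceil$.
Consequently $T_{N_j}\ZI_E(x)\ge1-\delta$ on the event
\begin{equation*}
\xi(I(ux),k+w)=1\quad\text{for all }w\in W_j.
\end{equation*}
Given $h$, these $K$ events are independent, because the sets $W_j$
are disjoint, and each has probability at least $\rho^M$. This proves
(3).
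\end{proof}

\begin{lemma}\label{L2}
Suppose that for every $\delta\in(0,1)$ there is an $M$ such that the
operators \eqref{TN} have $(\delta,M)$-systems of every length. Then
they are strong sweeping out.
\end{lemma}

\begin{proof}
Fix $0<\gamma<1$. For $i\in\ZN$ put $\delta=1/(i+1)$,
$\rho=\gamma2^{-i-1}$ and $\eta=\rho^2/4$. Take the corresponding $M$,
and then $K$ with $(1-\rho^M)^K\le2^{-i}$. Deleting the first $i$
members of a system of length $K+i$, we obtain a system of length $K$
with $N_1>i$. Let $E$ be the random set of Lemma~\ref{L1}, and put
\begin{equation*}
G=\Big\{x:\ \sup_{N>i}T_N\ZI_E(x)<1-\delta\Big\}.
\end{equation*}
The expectation of $|G|$ is at most $2\eta+2^{-i}\le2^{1-i}$. Hence
$\ZP(|G|>2^{2-i})\le1/2$, while $\ZP(|E|>2\rho)\le1/4$. So there is a
realization $E_i,G_i$ with $|E_i|\le\gamma2^{-i}$ and
$|G_i|\le2^{2-i}$. The set $E=\bigcup_iE_i$ has measure at most
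$\gamma$. Almost every $x$ lies in only finitely many $G_i$, and for
such $x$ we have $\limsup_NT_N\ZI_E(x)=1$. It remains to apply
Theorem~\ref{TKar}.
\end{proof}

\section{Additive functions on factorials}\label{S4}

In this section $a_n=n!$. Fix integers $Q\ge3$ and $K\ge1$, and put
$X=Q^K$. By M\"obius inversion there are integers $g(d)$ such that
$\sum_{d\mid m}g(d)$ equals $1$ if $m\in\{1,Q,Q^2,\ldots\}$ and $0$
otherwise. Summing over $m\le y$, we get
\begin{equation}\label{Mob}
\sum_{d=1}^Xg(d)\Big\lfloor\frac yd\Big\rfloor=j\quad\text{for}\quad
Q^{j-1}\le y<Q^j,\quad j=1,\ldots,K.
\end{equation}
We use this identity twice, first with $y$ proportional to $n$ and
then with $y$ proportional to $\log n$.

\begin{lemma}\label{L3}
The arithmetic means have a $(2/Q,1)$-system of length $K$ with
$X\le N_1$ and $N_K=C_0X^9$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
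By Ingham's theorem \cite{Ing}, there is an integer $C_0\ge8$ such
that the interval $(y,y+y^{2/3}]$ contains a prime for every
$y\ge C_0$. Put $P=C_0X^8$ and $G=(XP)^{2/3}$. Then
\begin{equation}\label{gap}
XG=C_0^{2/3}X^7\le\frac P{2X}.
\end{equation}
For $d=1,\ldots,X$ choose a prime $p_d\in(dP,dP+G]$. These primes are
distinct, and we set $\varphi(p_d)=g(d)$. Since $p_d^2>XP$,
\begin{equation}\label{phifact}
\varphi(n!)=\sum_{d=1}^Xg(d)\Big\lfloor\frac n{p_d}\Big\rfloor,
\qquad n\le XP.
\end{equation}
Write $n=mP+s$ with $0\le s<P$, and suppose that $n\le XP$ and
$s\ge XG$. For $i=\lfloor m/d\rfloor$ we have
\begin{equation*}
ip_d\le mP+XG\le n<(m+1)P<(i+1)p_d,
\end{equation*}
so that $\lfloor n/p_d\rfloor=\lfloor m/d\rfloor$. By \eqref{Mob} and
\eqref{phifact}, $\varphi(n!)=j$ if $Q^{j-1}\le m<Q^j$.

Take $N_j=PQ^j$ and $W_j=\{j\}$. Among the integers $n\le N_j$, those
with $n<PQ^{j-1}$ form a proportion at most $1/Q$. By \eqref{gap},
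those with $s<XG$ form a proportion at most $(XG+1)/P\le1/X\le1/Q$.
All the others satisfy $\varphi(n!)=j$.
\end{proof}

For the logarithmic means the scales must range from $P$ to a large
power of $P$. We first show that an additive function evaluated at
$n!$ can count the digits of $n$.

\begin{lemma}\label{L4}
Let $0<\eta<1$. For every sufficiently large $P$ there is an additive
function $\varphi$ such that
\begin{equation*}
\Big|\varphi(n!)-\Big\lfloor\frac{\log n}{\log P}\Big\rfloor\Big|\le\eta
\end{equation*}
for all $n\le P^X$ outside a set on which $\sum1/n\le\eta\log P$.
\end{lemma}

\begin{proof}
Implied constants here may depend on $X$ and $\eta$. Put
\begin{equation*}
\nu=\lceil16X^4/\eta^3\rceil,\qquad \sigma=\frac\eta{8X},\qquad
\tau=\frac\sigma{2X\nu}.
\end{equation*}
Choose primes $p_i\in[P^{1+i\tau},2P^{1+i\tau}]$, $i=1,\ldots,\nu$.
They are distinct and odd when $P$ is large. Define
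\begin{equation*}
\varphi(p_i)=-\frac2\nu,\qquad
\varphi(2)=\frac2\nu\sum_{i=1}^\nu\frac1{p_i-1}.
\end{equation*}
Legendre's formula reads $v_p(n!)=n/(p-1)-\sum_{k\ge1}\{n/p^k\}$. By
the choice of $\varphi(2)$, the terms linear in $n$ cancel in
$\varphi(n!)$. Since $\varphi(2)=O(1/P)$, we obtain
\begin{equation*}
\varphi(n!)=\frac2\nu\sum_{i=1}^\nu\sum_{k\ge1}\Big\{\frac n{p_i^k}\Big\}
+O\Big(\frac{\log P}P\Big),\qquad n\le P^X.
\end{equation*}
For $m=0,\ldots,X-1$ let $R_m=[P^{m+\sigma},P^{m+1-\sigma}]$. If
$n\in R_m$, the terms with $k>m$ contribute $O(P^{-\sigma})$. Writing
$\psi(y)=\{y\}-1/2$, we thus have
\begin{equation}\label{digits}
\varphi(n!)=m+\sum_{k=1}^m\Psi_k(n)+O(P^{-\sigma}),\qquad
\Psi_k(n)=\frac2\nu\sum_{i=1}^\nu\psi\Big(\frac n{p_i^k}\Big),
\end{equation}
for $n\in R_m$.

Let $1\le k\le m$ and $i<i'$, and put $q=p_i^k$, $q'=p_{i'}^k$. Then
\begin{equation*}
P\le q\le2^XP^{m+\sigma/2},\qquad q/q'\le2P^{-\tau}.
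\end{equation*}
Cut the integers in $[1,y]$ into blocks of length $q$ and a remainder.
At most $y/q'$ blocks contain a multiple of $q'$. On any other block
$\psi(n/q')$ varies by at most $q/q'$, while the sum of $\psi(n/q)$
equals $-1/2$. Hence
\begin{equation*}
\sum_{n\le y}\psi\Big(\frac nq\Big)\psi\Big(\frac n{q'}\Big)
=O\Big(\frac yq+\frac{yq}{q'}+q\Big)=O(yP^{-\tau}),\qquad
y\ge\tfrac12P^{m+\sigma}.
\end{equation*}
By partial summation, the off-diagonal terms contribute
$O(P^{-\tau}\log P)$ to $\sum_{n\in R_m}\Psi_k(n)^2/n$. As
$|\psi|\le1/2$, for large $P$ we get
\begin{equation*}
\sum_{n\in R_m}\frac{\Psi_k(n)^2}n\le\frac{2\log P}\nu.
\end{equation*}
Discard the integers $n\in R_m$ for which $|\Psi_k(n)|>\eta/(2X)$ for
some $k\le m$. There are fewer than $X^2$ pairs $(k,m)$, so the sum of
the reciprocals of the discarded integers is at most
$8X^4\eta^{-2}\nu^{-1}\log P\le(\eta/2)\log P$. Discard also the
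integers $n\le P^X$ lying in no $R_m$. Their reciprocals add up to
$(\eta/4)\log P+O(1)$. For the remaining $n$ the assertion follows
from \eqref{digits}.
\end{proof}

\begin{lemma}\label{L5}
The logarithmic means have a $(2/Q,3)$-system of length $K$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\eta X^2\le1/2$ and
$3\eta\sum_{d\le X}|g(d)|<1$, and let $P$ be a large integer. For
$d=1,\ldots,X$ let $\varphi_d$ be given by Lemma~\ref{L4} with $P^d$
in place of $P$, and put $\varphi=3\sum_{d\le X}g(d)\varphi_d$. Let
$N_j=P^{Q^j}$ for $j=0,\ldots,K$. Applying \eqref{Mob} with
$y=\log n/\log P$, we find that
\begin{equation*}
|\varphi(n!)-3j|<1\quad\text{for}\quad N_{j-1}\le n<N_j,
\end{equation*}
except on a set where $\sum1/n\le\eta X^2\log P$. Take
$W_j=\{3j-1,3j,3j+1\}$. The integers $n\le N_j$ for which
$|\varphi(n!)-3j|\ge1$ have $\mu_{N_j}$-measure at most
\begin{equation*}
\frac{(Q^{j-1}+1/2)\log P+2}{Q^j\log P}\le\frac2Q.\qedhere
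\end{equation*}
\end{proof}

\section{Additive functions on hypergeometric sequences}\label{S5}

In this section $\{a_n\}$ is a hypergeometric sequence of distinct
positive integers with nonconstant $r$, and all systems refer to the
arithmetic means.

We start from the usual normal form. Write $r$ as a rational constant
$z>0$ times a product of integer powers of primitive irreducible
polynomials in $\ZZ[x]$ with positive leading coefficients. If $F$ is
such a polynomial and $h\in\ZZ$, then $F(x+h)/F(x)=G(x)/G(x-1)$, where
$G$ is a product of shifts of $F$ or the reciprocal of such a product.
So we may replace every factor of $r$ by a fixed representative of its
class under integer shifts, at the cost of a telescoping factor. This
gives an $n_0\in\ZN$ such that
\begin{equation}\label{normal}
a_n=z^nR(n)b_n,\qquad b_n=\prod_{k=n_0}^n\prod_{i=1}^tF_i(k)^{e_i},
\qquad n\ge n_0.
\end{equation}
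Here $R=R_1/R_2$, where $R_1,R_2\in\ZZ[x]$ have no common zero,
$t\ge0$, and the $e_i$ are nonzero integers. The $F_i$ are nonconstant
primitive irreducible polynomials, positive at the integers $k\ge n_0$,
and
\begin{equation}\label{shift}
F_i(x)\ne F_{i'}(x+h)\quad\text{for }h\in\ZZ,\text{ unless }
i=i'\text{ and }h=0.
\end{equation}
Let $D$ be the degree of $R_1R_2F_1\cdots F_t$. For every large prime
$p$ this polynomial has at most $D$ roots modulo $p$, and
\begin{equation}\label{ab}
v_p(a_n)=v_p(b_n)\quad\text{if }n\ge n_0\text{ and }
p\nmid R_1(n)R_2(n).
\end{equation}

We distinguish three cases. In the first one we follow the idea of
Quas and Wierdl \cite{QuWi} and use the logarithm.

\begin{lemma}\label{L6}
If $t=0$, then for every $\delta\in(0,1)$ there is an $M$ such that
$(\delta,M)$-systems of every length exist.
\end{lemma}

\begin{proof}
Since $r$ is not constant, neither is $R$. If $R_2$ were not constant,
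its values at the integers $n\ge n_0$ would have arbitrarily large
prime divisors. A large prime dividing $R_2(n)$ does not divide
$R_1(n)$, because it does not divide the resultant of $R_1$ and $R_2$.
Then $a_n$ would not be an integer. So $R$ is a polynomial of some
degree $d\ge1$.

Let $S=\{p:\ v_p(z)\ne0\}$ and put $\varphi(p)=\log p$ for
$p\notin S$. Then
\begin{equation*}
\varphi(a_n)=\log R(n)-\sum_{p\in S}v_p(R(n))\log p,\qquad n\ge n_0.
\end{equation*}
The numbers $v_p(R(n))$ are bounded below. The density of the periodic
set $\{n:\ p^i\mid R_1(n)\}$ tends to $0$ as $i\to\infty$, because
$R_1$ has only finitely many $p$-adic zeros. Hence there is an integer
$C=C(\delta)$ such that for every large $N$ we have
$|\varphi(a_n)-d\log N|\le C$ for all but $\delta N$ integers
$n\le N$. Take
\begin{equation*}
W_j=\{w\in\ZZ:\ |w-d\log N_j|\le C+1\},\qquad M=2C+3,
\end{equation*}
with large $N_j$ growing so fast that these sets are disjoint.
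\end{proof}

\begin{lemma}\label{L7}
If $t\ge1$ and all the $F_i$ are linear, then for every integer
$Q\ge3$ there are $(2/Q,1)$-systems of every length.
\end{lemma}

\begin{proof}
Write $F_i(x)=u_i(x+\alpha_i)$, where $u_i$ is the denominator of the
rational number $\alpha_i$. By \eqref{shift} the sets $\alpha_i+\ZZ$
are pairwise disjoint. Therefore the step function
\begin{equation*}
\Delta(y)=\sum_{i=1}^te_i\,\#\{\gamma\in\alpha_i+\ZZ:\ 0<\gamma\le y\},
\qquad y>0,
\end{equation*}
has a nonzero jump at every positive point of these sets.

Let $p\equiv1\pmod{u_1\cdots u_t}$ be a large prime. The integers
$k\ge n_0$ with $p\mid F_i(k)$ are exactly the numbers
$\gamma p-\alpha_i$, where $\gamma\in\alpha_i+\ZZ$ and $\gamma>0$.
Indeed, if $F_i(k)=lp$, then $l\equiv u_i\alpha_i\pmod{u_i}$ and we
take $\gamma=l/u_i$. Conversely,
$\gamma p-\alpha_i=\gamma(p-1)+(\gamma-\alpha_i)$ is an integer, and
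it exceeds $n_0$ since $p$ is large. For fixed $\Lambda$ and large $p$
we also have $F_i(k)<p^2$ when $k\le\Lambda p$. Together with
\eqref{ab} this gives
\begin{equation}\label{profile}
v_p(a_n)=\Delta(n/p)
\end{equation}
for all $n\le\Lambda p$, apart from a number of exceptions bounded
independently of $p$.

Given $K$, let $\Theta(y)=0$ for $0<y<1$ and $\Theta(y)=j$ for
$Q^{j-1}\le y<Q^j$. We claim that there are finitely many distinct
$s_l>0$ and rational numbers $c_l$ such that
\begin{equation}\label{invert}
\sum_lc_l\Delta(y/s_l)=\Theta(y),\qquad 0<y<Q^K.
\end{equation}
Let $\gamma_0<\gamma_1$ be the first two jump points of $\Delta$, and
put $\kappa=\gamma_1/\gamma_0>1$. Suppose that a right-continuous
function on $(0,Q^K)$ is piecewise constant, with rational values and
finitely many jumps, and vanishes on $(0,u)$. For each of its jump
points $y'\in[u,\kappa u)$ subtract the rational multiple of
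$\Delta(\gamma_0y/y')$ that has the same jump at $y'$. This dilate
vanishes for $y<y'$ and has no other jump before $\kappa u$. So the
difference is a function of the same kind that vanishes for
$y<\kappa u$. Starting from $\Theta$ and $u=1$, we reach
\eqref{invert} in finitely many steps.

By the prime number theorem for arithmetic progressions, for large
integers $P$ we can choose distinct primes
$p_l\equiv1\pmod{u_1\cdots u_t}$ such that $p_l/P\to s_l$ as
$P\to\infty$. Let $c\in\ZN$ be a common denominator of the $c_l$ and
put $\varphi(p_l)=cc_l$. For $n\le PQ^K$ we have
$\Delta(n/p_l)=\Delta(n/(s_lP))$, unless $n/P$ is within $o(1)$ of one
of finitely many fixed points. So \eqref{profile} and \eqref{invert}
give $\varphi(a_n)=c\,\Theta(n/P)$ for all but $o(P)$ integers
$n\le PQ^K$. For large $P$ we obtain the required system by taking
$N_j=PQ^j$ and $W_j=\{cj\}$.
\end{proof}

In the remaining case one of the polynomials, say $F=F_1$, has degree
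$d\ge2$. Now we have no control over where a given prime reappears. On
the other hand, there are many primes so large that they reappear only
a bounded number of times in the whole range under consideration. This
follows from the classical argument of Chebyshev and Nagell
\cite{Nag}, which we repeat for intervals.

\begin{lemma}\label{L8}
Let $\Lambda\ge1$ and $0<\alpha<\beta\le1$. For every large $N$ there
are at least $(\beta-\alpha)N/3$ integers $m\in(\alpha N,\beta N]$
such that $F(m)$ has a prime factor greater than $\Lambda N$.
\end{lemma}

\begin{proof}
Let $\omega(q)$ be the number of roots of $F$ modulo $q$. It is known
\cite{Nag} that $\omega$ is bounded on the prime powers and that
\begin{equation*}
\sum_{p\le y}\frac{\omega(p)\log p}p=\log y+O(1).
\end{equation*}
Put $H=(\beta-\alpha)N$. The sum of $\log F(m)$ over the interval is
$dH\log N+O(N)$. Let $F^*$ be the largest of these values $F(m)$. The
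primes up to $\Lambda N$ contribute to the sum at most
\begin{equation*}
\sum_{p\le\Lambda N}\log p\sum_{i\ge1:\ p^i\le F^*}\omega(p^i)
\Big(\frac H{p^i}+1\Big)\le H\log N+O(N),
\end{equation*}
since there are $O(N/\log N)$ such primes and $\log F^*=O(\log N)$.
Hence the larger primes contribute at least $(d-1)H\log N-O(N)$. A
single $m$ contributes at most $d\log N+O(1)$, and $(d-1)/d\ge1/2$.
The lemma follows.
\end{proof}

\begin{lemma}\label{L9}
There is a constant $C_1$, depending only on the sequence, with the
following property. Let $Q\ge4$ be an integer and $\Lambda\ge2$. For
every large multiple $N$ of $Q$ there is a set $\mathcal P$ of at most
$Q$ primes greater than $\Lambda N$ such that
\begin{enumerate}
\item $v_p(b_n)=0$ for all $p\in\mathcal P$ and $n_0\le n\le N/Q$;
\item for all but $C_1N/Q$ integers $n\in(N/Q,N]$ there is a
$p\in\mathcal P$ with $v_p(b_n)>0$.
\end{enumerate}
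\end{lemma}

\begin{proof}
Implied constants in this proof depend only on the sequence. Put
$H=N/Q$ and consider the integers
\begin{align*}
&F_i(k), && n_0\le k\le H,\\
&\operatorname{Res}_x\big(F(x),F_i(x+h)\big), && |h|\le2H,\quad
(i,h)\ne(1,0).
\end{align*}
The resultants are nonzero by \eqref{shift} and irreducibility. So we
have $O(H)$ nonzero integers of size $N^{O(1)}$. Call a prime $p>N$
\emph{bad} if it divides one of them. There are $O(H)$ bad primes, and
each divides $F(m)$ for at most $d$ integers $m\in[1,N]$. Thus only
$O(H)$ integers $m\le N$ are such that $F(m)$ has a bad prime factor.

Let $I_l=((l-1)H,lH]$. By Lemma~\ref{L8}, each $I_l$ with
$4\le l\le Q$ contains at least $H/3$ integers $m$ for which $F(m)$
has a prime factor greater than $\Lambda N$. Hence for all but $O(1)$
of these $l$ we can choose $m_l\in I_l$ and a prime $p_l>\Lambda N$
that divides $F(m_l)$ and is not bad. Let $\mathcal P$ be the set of
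the primes $p_l$. Assertion (1) holds because they are not bad.

Fix such an $l$, and write $p=p_l$, $m=m_l$. A prime dividing both
$F(m)$ and $F_i(m+h)$ divides the corresponding resultant. So
$p\nmid F_i(k)$ whenever $|k-m|\le2H$ and $(i,k)\ne(1,m)$. Note that
$m-2H>H\ge n_0$. It follows that $v_p(b_n)$ is constant on each of the
ranges
\begin{equation*}
m-2H\le n<m,\qquad m\le n\le m+2H,
\end{equation*}
and the second value exceeds the first by $e_1v_p(F(m))\ne0$. Each
range contains more than $D$ integers that are distinct modulo $p$.
Since the $a_n$ are integers, \eqref{ab} shows that both values are
nonnegative. Therefore $v_p(b_n)>0$ throughout $I_{l+1}$ if $e_1>0$,
and throughout $I_{l-1}$ if $e_1<0$. In either case all but $O(1)$ of
the intervals $I_2,\ldots,I_Q$ arise in this way, which proves (2).
\end{proof}

\begin{lemma}\label{L10}
If some $F_i$ has degree at least $2$, then for every $\delta\in(0,1)$
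there is an $M$ such that $(\delta,M)$-systems of every length exist.
\end{lemma}

\begin{proof}
Choose an integer $Q\ge4$ with $(C_1+2)/Q\le\delta$ and put $M=2QD+1$.
Given $K$, let $N_0$ be large and $N_j=N_0Q^j$ for $j=1,\ldots,2K$.
Let $\mathcal P_j$ be the set given by Lemma~\ref{L9} for $N=N_j$ and
$\Lambda=Q^{2K}$. The union $\mathcal P$ of these sets consists of at
most $2KQ$ primes, all greater than $N_{2K}$. Consider the vectors
\begin{equation*}
\mathbf v(n)=\big(v_p(b_n)\big)_{p\in\mathcal P}.
\end{equation*}
There are at most $2KQD$ integers $n\in(N_0,N_{2K}]$ at which
$R_1R_2F_1\cdots F_t$ is divisible by a prime from $\mathcal P$. Call
them \emph{special}. If $n$ is not special, then
$\mathbf v(n)=\mathbf v(n-1)$ and $v_p(a_n)=v_p(b_n)$ for all
$p\in\mathcal P$. At least $K$ of the $2K$ ranges $(N_{j-1},N_j]$
contain at most $2QD$ special integers, and on each of these ranges
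$\mathbf v$ takes at most $M$ values. We keep $K$ such indices $j$.

Let $V_j$ be the set of those values of $\mathbf v$ on $(N_{j-1},N_j]$
that have a nonzero coordinate indexed by $\mathcal P_j$. If $j<j'$,
then by Lemma~\ref{L9}(1) all coordinates indexed by $\mathcal P_{j'}$
vanish on $V_j$. Hence the sets $V_j$ are pairwise disjoint. Choose
integers $\varphi(p)$, $p\in\mathcal P$, so that the linear form with
these coefficients is injective on the finite set $\bigcup_jV_j$, and
let $W_j$ be the image of $V_j$. By Lemma~\ref{L9}(2), the number of
$n\le N_j$ with $\varphi(a_n)\notin W_j$ is at most
\begin{equation*}
\frac{(C_1+1)N_j}Q+2KQD\le\delta N_j,
\end{equation*}
provided $N_0$ is large.
\end{proof}

\section{Proofs of Theorems}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T1}]
The integers $Q$ and $K$ in Lemmas~\ref{L3} and \ref{L5} are
arbitrary. So both sequences of operators satisfy the hypothesis of
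Lemma~\ref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose that $r$ is a constant $q$. Then $a_n=a_{n_0}q^{n-n_0}$ for
$n\ge n_0$, with some $n_0$. Since these numbers are distinct positive
integers, $q$ is an integer and $q\ge2$. We obtain \eqref{conv} by
applying Theorem~\ref{TRR} to the function $f(a_{n_0}x)$. If $r$ is
not constant, then one of Lemmas~\ref{L6}, \ref{L7} and \ref{L10}
applies to the normal form \eqref{normal}, and Lemma~\ref{L2}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Put $k_i=2^{2^{2^i}}$. By monotonicity and Cauchy condensation, the
series \eqref{series} converges or diverges together with each of
\begin{equation*}
\sum_j\varepsilon\big(2^{2^j}\big)^2,\qquad
\sum_i2^i\varepsilon(k_i)^2.
\end{equation*}

The first assertion is proved by the standard truncation argument for
lacunary sums, which also gives Theorem~\ref{TEM}. We may assume that
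$\int f=0$. For $j\in\ZN$ put $s=2^{\lfloor j/2\rfloor}$ and
$f_j=S_{2^s}f$. Then
\begin{equation*}
\Big\|\max_{2^{j-1}<N\le2^j}|A_N(f-f_j)|\Big\|_2
\le2\big\|A_{2^j}|f-f_j|\big\|_2=O\big(\varepsilon(2^s)\big).
\end{equation*}
If $n'-n>s$, then $n'!/n!>2^s$, so $f_j(n!\,x)$ and $f_j(n'!\,x)$ are
orthogonal. Hence for every interval $I$ of positive integers
\begin{equation*}
\Big\|\sum_{n\in I}f_j(n!\,x)\Big\|_2^2\le(2s+1)\,\#I\,\|f\|_2^2.
\end{equation*}
Splitting $[1,N]$ into dyadic intervals of different lengths, as in
the Rademacher--Menshov theorem, we get
\begin{equation*}
\Big\|\max_{2^{j-1}<N\le2^j}|A_Nf_j|\Big\|_2^2
\le4(j+1)^2(2s+1)2^{-j}\|f\|_2^2.
\end{equation*}
Under \eqref{series}, the squared norms of
$\max_{2^{j-1}<N\le2^j}|A_Nf|$ therefore have a finite sum over $j$.
This implies \eqref{conv}.

Now suppose that the series diverges. Put
\begin{equation*}
\theta_i=\min\big(\varepsilon(k_i)^2,2^{-i}\big),\qquad
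\rho_i=\theta_i-\theta_{i+1}.
\end{equation*}
Then $\theta_i=\sum_{l\ge i}\rho_l$ and $\sum2^i\theta_i=\infty$, and
so $\sum2^i\rho_i=\infty$. The last series still diverges when
restricted to $\mathcal I=\{i\ge i_0:\ \rho_i\ge4^{-i}\}$, where $i_0$
is a large constant. Choose integers $3\le Q_i\le i$ tending to
infinity so slowly that
$\sum_{i\in\mathcal I}2^i\rho_i/\log Q_i=\infty$, and put
$K_i=\lfloor2^i/(100\log_2Q_i)\rfloor$. Then
\begin{equation}\label{Krho}
K_i\rho_i\le1,\qquad\sum_{i\in\mathcal I}K_i\rho_i=\infty.
\end{equation}

For $i\in\mathcal I$ take the $(2/Q_i,1)$-system of length $K_i$ from
Lemma~\ref{L3}. All its indices $N_j$ are at least $Q_i$, and the
largest one, $N$, is at most $C_02^{0.09\cdot2^i}$. Apply
Lemma~\ref{L1} with $B=N!$, $\rho=\rho_i$ and $\eta=2^{-6i}$. We
obtain sets $E_i$, $Z_i$ and numbers $J_i$, and we take the random
sets $E_i$ to be independent. Since $\log_2B\le N^2$, we have
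$\log_2J_i\le15C_0^4\,2^{0.36\cdot2^i+6i}$. For large $i_0$ this gives
\begin{equation}\label{Ji}
J_i\le k_{i-1}^{1/2}.
\end{equation}

By Lemma~\ref{L1}(2), $\ZP(|E_i|>2\rho_i)\le4^{-i}$. So almost surely
\begin{equation}\label{Ei}
|E_i|\le2\rho_i\quad\text{for all large }i\in\mathcal I.
\end{equation}
Almost every $x$ lies in only finitely many $Z_i$. For such an $x$ the
events
\begin{equation}\label{success}
\sup_{N\ge Q_i}A_N\ZI_{E_i}(x)\ge1-\frac2{Q_i}
\end{equation}
are independent. By Lemma~\ref{L1}(3) and \eqref{Krho}, for large $i$
their probabilities are at least
$\frac12(1-e^{-K_i\rho_i})\ge K_i\rho_i/4$. By \eqref{Krho} and the
Borel--Cantelli lemma, almost surely infinitely many of them occur.
Fubini's theorem now gives a realization for which \eqref{Ei} holds
and almost every $x$ satisfies \eqref{success} for infinitely many
$i$. Fix it, and for a large $i_1$ put
\begin{equation*}
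E=\bigcup_{i\in\mathcal I,\ i\ge i_1}E_i.
\end{equation*}
This set is open, $|E|\le2\theta_{i_1}$ is as small as we wish, and
$\limsup_NA_N\ZI_E=1$ a.e.

It remains to estimate the Fourier tails. Let $k_{l-1}\le k<k_l$ and
$0\le h\le1/k$. We use \eqref{Ji} for $i\le l$ and \eqref{Ei} for
$i>l$. With sums over $i\in\mathcal I$, $i\ge i_1$, we get
\begin{equation*}
\|\ZI_E(\cdot+h)-\ZI_E\|_2^2
\le\sum_{i\le l}\frac{2J_i}k+\sum_{i>l}2|E_i|
\le4k^{-1/2}+4\theta_{l+1}=O\big(\varepsilon(k)^2\big).
\end{equation*}
For $|m|>k$ the mean of $|e^{2\pi imh}-1|^2$ over $0\le h\le1/k$ is at
least $1$. Averaging the last estimate in $h$ and using Parseval's
identity, we obtain $\|\ZI_E-S_k\ZI_E\|_2=O(\varepsilon(k))$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Under the first hypothesis, changing the order of summation shows that
$\varepsilon(k)=\|f-S_kf\|_2+2^{-k}$ satisfies \eqref{series}. For the
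second assertion choose integers $m_i\ge16$ with
$1+w(m_i)\le2^{-i}\log\log m_i$, and put
\begin{equation*}
\varepsilon(k)^2=k^{-1/2}+\sum_{i:\ m_i>k}\frac1{\log\log m_i}.
\end{equation*}
The series \eqref{series} diverges, because every $i$ contributes at
least a fixed positive amount to it. On the other hand,
$\sum_k\varepsilon(k)^2(w(k+1)-w(k))<\infty$. So for the indicator $f$
given by Theorem~\ref{T3},
\begin{equation*}
\sum_k|\hat f(k)|^2w(|k|)=w(0)\|f\|_2^2
+\sum_{k\ge0}\big(w(k+1)-w(k)\big)\|f-S_kf\|_2^2<\infty.\qedhere
\end{equation*}
\end{proof}

\end{document}
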